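# Which logics have an equational completeness theorem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the propositional logics that have an algebraic semantics in the sense of Blok and Pigozzi, with no assumption on the language, on finitarity, or on the existence of theorems. If some connective has arity at least two, the criterion is that every syntactic unifier of the logic's Suszko equations is a theorem. Two defining equations always suffice. We also show that a local modal consequence has a *standard* algebraic semantics only when it equals the global one. For computably enumerable calculi, having a standard algebraic semantics is $\Sigma^1_2$-hard, whereas having some algebraic semantics is $\Sigma^0_3$-complete.

## 1. Introduction

A *logic* is a substitution-invariant consequence relation $\vdash$ on the formula algebra $Fm$ over countably many variables. Let $\tau$ be a set of equations in one variable $x$. A class $K$ of algebras is a *$\tau$-algebraic semantics* for $\vdash$ if
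$$\Gamma\vdash\varphi\iff\tau(\Gamma)\models_K\tau(\varphi)$$
for all $\Gamma$ and $\varphi$. It is *standard* if $K\subseteq\mathrm{Alg}(\vdash)$, the algebraic counterpart of $\vdash$.

Algebraic semantics were introduced by Blok and Pigozzi [1]. An intrinsic characterization of the logics that have one has been missing since then; see [2, 6, 9].

### Previous results

Blok and Rebagliato [2] gave a necessary condition on $\tau$ and some sufficient conditions, such as the presence of an idempotent connective. The strongest results I know are Moraschini's [6]. Call a language *graph-based* if it consists of constants and at most one unary connective $\Box$. He proved the following.

- A logic that is not graph-based has an algebraic semantics if it has two distinct logically equivalent formulas whose variables, taken together, are exactly $x$.
- There are complete criteria for graph-based logics, for locally tabular logics, and for logics with a theorem containing a variable.
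- The local modal logic of a nonempty class of frames closed under adding a reflexive point that sees everything has no standard algebraic semantics. This covers K, K4 and S4.
- Having an algebraic semantics is decidable for finite matrices (in exponential time) and for locally tabular finite calculi. It is undecidable for arbitrary finite calculi.

He posed three problems. Problem 1 asks for a characterization without assuming theorems. Problem 2 asks which local modal logics, and more generally which logics, have a standard algebraic semantics. Problem 3 asks for the complexity of the two decidable problems. We address all three.

### New results

A *context* $C[\ ]$ is a formula with one hole. Let $Fm(x)$ be the algebra of formulas with no variable other than $x$. Call an equation $\alpha\approx\beta$ in $Fm(x)$ a *Suszko equation* if
$$x,\,C[\alpha]\vdash C[\beta]\quad\text{and}\quad x,\,C[\beta]\vdash C[\alpha]\qquad\text{for every context }C.$$
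Let $\Sigma$ be the set of Suszko equations, and $\Sigma^x$ the set of those in which $x$ occurs.

A formula $\varphi$ *unifies* a set of equations if $\alpha(\varphi)$ and $\beta(\varphi)$ are the same formula for each of its members $\alpha\approx\beta$. A *theory* is a set closed under $\vdash$. A logic is *unital* if $x,y,C[x]\vdash C[y]$ for every context $C$.

**Theorem A.** *Let $\vdash$ be any logic.*

1. *If its language is not graph-based, it has an algebraic semantics if and only if*
   - **(U0)** *every unifier of $\Sigma$ is a theorem, and*
   - **(U1)** *every unifier of $\Sigma^x$ belongs to every nonempty theory.*

   *If some connective has arity at least two, (U0) alone is necessary and sufficient.*
2. *If its language is graph-based, it has an algebraic semantics if and only if one of the following holds (the conditions mentioning $\Box$ require its presence):*
   - **(G0)** *every formula is a theorem;*
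   - **(G1)** $x\vdash\Box x$;
   - **(G2)** *(U0) holds and $x\approx t\in\Sigma$ for some closed formula $t$;*
   - **(G3)** *$\vdash$ is unital and $\Box^kx\approx c\in\Sigma$ for some $k\ge1$ and some constant $c$.*

Part 1 is the main result and solves Problem 1. For a language that is not graph-based and has no constants, it says that an algebraic semantics exists exactly when some Suszko equation has two different sides. Part 2 simplifies [6, Theorem 10.2]. We include a short proof because we need this form.

**Theorem B.**

1. *Every logic with an algebraic semantics has one with at most two defining equations. Two may be necessary. One suffices if some connective has arity at least two.*
2. *Whether a logic has an algebraic semantics depends only on its valid rules with at most three premises.*
3. *The logic of a finite matrix in a language that is not graph-based has an algebraic semantics consisting of one finite algebra, with one defining equation.*

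Following Raftery [8], call $\vdash$ *truth-equational* if there is a $\tau$ such that $T=\{\varphi:\tau(\varphi)\subseteq\Omega T\}$ for every theory $T$. Here $\Omega T$ is the Leibniz congruence, recalled in §2. Call $\vdash$ *Boolean* if it is defined by matrices $\langle A,U\rangle$, where $A$ is a Boolean algebra with arbitrary further operations and $U$ is an ultrafilter.

For a variety $V$ of such algebras, the *local* consequence is defined by all $\langle A,U\rangle$ with $A\in V$. The *global* consequence is defined by all $\langle A,\{1\}\rangle$ with $A\in V$.

**Theorem C.** *A Boolean logic whose algebraic counterpart is closed under subalgebras has a standard algebraic semantics if and only if it is truth-equational. The local consequence of $V$ has one if and only if it equals the global consequence. For a normal modal logic $L$ with any number of boxes, this happens exactly when $x\to\Box x\in L$ for each box. Exactly four normal unimodal logics qualify, counting the inconsistent one.*

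This solves the modal part of Problem 2. The next theorem shows that the general part admits no answer like Theorem A. A *calculus* is a set of rules, each with finitely many premises.

**Theorem D.** *For computably enumerable calculi in a fixed computable infinite language, having a standard algebraic semantics is $\Sigma^1_2$-hard. Hence no arithmetical condition on derivability characterizes it. Moreover, some finitary logic has a standard algebraic semantics, but none with finitely many defining equations.*

**Theorem E.** *In finite languages, the problem of whether a logic has an algebraic semantics is*

1. *in P for finite sets of finite matrices;*
2. *P-complete for finite calculi promised to be locally tabular;*
3. *$\Sigma^0_3$-complete for finite calculi.*

*The upper bound in (3) also holds for computably enumerable calculi in any fixed computable language.*

## 2. Preliminaries

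We identify equations with pairs. An equation is *trivial* if its sides coincide.

The *Leibniz congruence* $\Omega T$ is the largest congruence of $Fm$ for which $T$ is a union of classes. It consists of the pairs $(\varphi,\psi)$ such that $C[\varphi]\in T\iff C[\psi]\in T$ for all contexts $C$.

The set $\Sigma$ is a congruence of $Fm(x)$. By substitution invariance,
$$\alpha\approx\beta\in\Sigma\iff(\alpha(\gamma),\beta(\gamma))\in\Omega\Gamma\ \text{ for all theories }\Gamma\text{ and all }\gamma\in\Gamma.\tag{1}$$

Two formulas are *logically equivalent* if every $\Omega T$, for $T$ a theory, relates them. A logic is *locally tabular* if, over each finite set of variables, it has finitely many formulas up to logical equivalence. We use two standard facts about $\mathrm{Alg}(\vdash)$ (see [4, Chapter 5] and [6, Lemma 2.7]).

- **(F1)** $Fm/\theta\in\mathrm{Alg}(\vdash)$ if and only if $\theta$ is an intersection of Leibniz congruences of theories.
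- **(F2)** Equations between logically equivalent formulas hold in $\mathrm{Alg}(\vdash)$.

Let $\theta(\Gamma,\tau)$ be the congruence of $Fm$ generated by $\tau(\Gamma)$. The following lemma is essentially [2, Theorems 2.15 and 2.16] and [6, Proposition 3.5].

**Lemma 1.** *Suppose that each theory $\Gamma$ has a congruence $\theta_\Gamma$ such that, for all $\varphi$,*
$$\tau(\varphi)\subseteq\theta_\Gamma\iff\varphi\in\Gamma.\tag{2}$$
*Then the algebras $Fm/\theta_\Gamma$ form a $\tau$-algebraic semantics. Conversely, if a $\tau$-algebraic semantics exists, then $\theta(\Gamma,\tau)$ satisfies (2) and $\tau\subseteq\Sigma$. In particular, having an algebraic semantics passes to extensions in the same language.*

*Proof.* A valuation in $Fm/\theta_\Gamma$ lifts to a substitution $\sigma$. By (2), it satisfies $\tau(\varphi)$ exactly when $\sigma\varphi\in\Gamma$. This gives soundness, and taking $\sigma$ to be the identity gives completeness.

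Conversely, if $\tau(\varphi)\subseteq\theta(\Gamma,\tau)$, then $\tau(\Gamma)$ entails $\tau(\varphi)$ in every algebra. If $\alpha\approx\beta\in\tau$, then $\tau(x)$ entails $C[\alpha]\approx C[\beta]$ in every algebra. ∎

**Lemma 2.** *Conditions (U0) and (U1) are necessary in every language.*

*Proof.* Let $\tau\subseteq\Sigma$ define an algebraic semantics. If $\varphi$ unifies $\Sigma$, then $\tau(\varphi)$ consists of trivial equations, so $\varphi$ is a theorem. If $\varphi$ unifies $\Sigma^x$, each member of $\tau(\varphi)$ is trivial or is a closed member of $\tau$. So $\psi\vdash\varphi$ for every $\psi$. ∎

## 3. Proof of Theorem A(1)

Moraschini's construction substitutes a long marker term for $x$ in a valid equation, and places another marker around it. Suszko equations are not closed under substitution, so only the outer marker is available to us. We compensate by constructing invariants of $\theta(\Gamma,\tau)$ that count subformulas outside $\Gamma$. A related use of paths, to separate non-unifiable terms in finite algebras, appears in [3, 5].

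A *step* is a pair $(f,i)$, where $f$ is an $n$-ary connective and $1\le i\le n$. A *path* is a finite word of steps. The subformula $t/\pi$ is $t$ when $\pi$ is empty, and
$$f(t_1,\dots,t_n)/(f,i)\pi=t_i/\pi.$$
In all other cases it is undefined. If it is defined, $\pi$ is a *path of $t$*. The *head* of a formula is its outermost symbol.

**Lemma 3.** *Let $\alpha\ne\beta$ be in $Fm(x)$, and let $M$ bound the lengths of their paths. Then $\alpha\approx\beta$ has at most one unifier, and any unifier is closed. Moreover, at least one of the following holds.*

- **(a)** *After possibly exchanging $\alpha$ and $\beta$, there are paths $u,r$, with $r$ nonempty, such that $\alpha/u=x=\beta/ur$.*
- **(b)** *Whenever $\alpha(\varphi)\ne\beta(\varphi)$, these formulas have different heads at a common path of length at most $M$.*

*Proof.* Fix a maximal common path $\pi$ of $\alpha,\beta$ with $\alpha/\pi\neq\beta/\pi$. The heads there differ. If $\varphi$ is a unifier, one of these subformulas is $x$, and the other is some $t\ne x$ with $t(\varphi)=\varphi$. Comparing sizes, $t$ is closed and $\varphi=t$.

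Now suppose that (a) fails and $\alpha(\varphi)\ne\beta(\varphi)$. Take a maximal common path $\pi$ of $\alpha,\beta$ with $(\alpha/\pi)(\varphi)\ne(\beta/\pi)(\varphi)$. If neither subformula is $x$, their heads differ by maximality. Otherwise one is $x$ and, since (a) fails, the other is a closed formula $t\ne\varphi$. Then $t$ and $\varphi$ have different heads at some common path $\pi'$, and $\pi\pi'$ is a path of $\alpha$ or $\beta$. ∎

**Lemma 4 (marker lemma).** *Suppose the language is not graph-based, and let $E\subseteq\Sigma$ have one or two members. There is a set $\tau\subseteq\Sigma$ with $|\tau|\le|E|$, with the same unifiers as $E$, and with the following property. If $\Gamma$ is a theory, $\varphi\notin\Gamma$ and $\tau(\varphi)\subseteq\theta(\Gamma,\tau)$, then $\varphi$ unifies every member of $E$ in which $x$ occurs.*

*Proof.* The language has at least two steps. Fix two and call them $0$ and $1$. If some connective $f$ has arity at least two, choose $0=(f,1)$ and $1=(f,2)$.

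Write the members of $E$ as $\alpha_i\approx\beta_i$. Let $M$ bound the lengths of their paths, and put
$$N=M+2,\qquad h_1=0^N101,\qquad h_2=0^N111.$$
Let $C_i$ be the context with its hole at the path $h_i$ and with $x$ in every side argument. Put
$$\epsilon_i=C_i[\alpha_i],\qquad\delta_i=C_i[\beta_i],\qquad\tau=\{\epsilon_i\approx\delta_i\}_i.$$
Clearly $\tau\subseteq\Sigma$, and $\tau$ has the same unifiers as $E$.

Fix a theory $\Gamma$ and an index $j$ such that $\alpha_j\approx\beta_j$ is nontrivial and contains $x$. Drop the index $j$ from $\alpha,\beta,\epsilon,\delta,h$. If Lemma 3(a) holds, fix the corresponding $u,r$. The *probes* are the following paths:

- the one-letter path $1$;
- the paths $h\pi$ with $|\pi|\le M$;
- in case (a), the paths $hur^k$ with $k\ge1$.

*Claim 1. If $\rho h_i$ is a prefix of a probe, then $\rho$ is empty and $i=j$.*

The probe $1$ is too short. Consider an occurrence of $h_i$ in a probe $h\pi$. If it starts at the beginning, then $i=j$. It cannot start later within $h$, because its first $N$ letters would then include a letter $1$ of $h$. It cannot lie within $\pi$ when $|\pi|\le M$.

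Finally, suppose it lies within $ur^k$. Since $N\ge|u|+|r|$, the last $|r|$ letters of its block $0^N$ lie in $r^k$. By periodicity the next letter is $0$, whereas in $h_i$ it is $1$. This proves the claim.

The *view* of a formula $t$ records, for each probe $\pi$, whether $t/\pi$ is defined and, if so, its head and whether it belongs to $\Gamma$. A *move* replaces one occurrence of $\epsilon_i(\gamma)$ by $\delta_i(\gamma)$, for some $i$ and some $\gamma\in\Gamma$. The equivalence relation generated by moves is $\theta(\Gamma,\tau)$.

*Claim 2. A move from $t$ to $t'$ preserves the view unless $(t,t')=(\epsilon(\gamma),\delta(\gamma))$ for some $\gamma\in\Gamma$.*

A move at the path $\rho$ replaces $\alpha_i(\gamma)$ by $\beta_i(\gamma)$ at the path $\rho h_i$. Outside the exceptional case, Claim 1 shows that no probe $\pi$ extends $\rho h_i$.

If $\pi$ and $\rho h_i$ are incomparable, then $t/\pi$ and $t'/\pi$ are equal or both undefined. If $\pi$ is a proper prefix of $\rho h_i$, they have the same head, and by (1) they are congruent modulo $\Omega\Gamma$. This proves the claim.

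We now construct a function $\chi$ on $Fm$, depending only on the view, such that
$$\chi(\epsilon(\varphi))=\chi(\delta(\varphi))\iff\varphi\in\Gamma\ \text{ or }\ \alpha(\varphi)=\beta(\varphi).\tag{3}$$
By Claim 2 and (3), such a function is preserved by all moves. It is therefore constant on the classes of $\theta(\Gamma,\tau)$, and (3) then yields the lemma.

*Case 1: (a) holds.* Let $\chi(t)$ be the number of $k\ge1$ such that $t/hur^k$ is defined and is not in $\Gamma$. Counting only defined subformulas,
$$\chi(\epsilon(\varphi))=\#\{k\ge1:\varphi/r^k\notin\Gamma\},\qquad\chi(\delta(\varphi))=\#\{k\ge0:\varphi/r^k\notin\Gamma\}.$$
The difference is $0$ if $\varphi\in\Gamma$, and $1$ otherwise. The equation has no unifier, so (3) holds.

*Case 2: (a) fails and some connective has arity at least two.* By the choice of the steps, $\epsilon/1=\delta/1=x$. Let $\chi(t)$ be a fixed symbol $*$ if $t/1$ is undefined or belongs to $\Gamma$. Otherwise let $\chi(t)$ be the view of $t$. Then (3) follows from Lemma 3(b).

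*Case 3: (a) fails and all connectives are at most unary.* By symmetry, assume that $\alpha/u=x$ for some path $u$.

If $u$ is a path of $\beta$, put $t_0=\beta/u$. This formula is not $x$, since $\alpha\neq\beta$, and it does not properly contain $x$, since (a) fails. So $t_0$ is closed and is the unifier of $\alpha\approx\beta$.

If $u$ is not a path of $\beta$, it is not a path of any $\beta(\varphi)$. Otherwise $\beta$ would reach $x$ at a proper prefix of $u$, giving (a).

Let $\chi(t)=1$ if $t/hu$ is defined, is not in $\Gamma$, and differs from $t_0$ (when $t_0$ exists). Let $\chi(t)=0$ otherwise. Equality with $t_0$ is determined by the heads at the probes $hu\pi$, where $\pi$ is a path of $t_0$. So $\chi$ depends only on the view.

Always $\chi(\delta(\varphi))=0$. Also $\chi(\epsilon(\varphi))=0$ exactly when $\varphi\in\Gamma$ or $\varphi=t_0$. This is (3). ∎

**Proof of Theorem A(1).** Necessity is Lemma 2. Write $U(E)$ for the set of unifiers of $E$, and $E^x$ for the set of members of $E$ containing $x$. We first find $E\subseteq\Sigma$, with one or two members, such that
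$$U(E)=U(\Sigma),\qquad U(E^x)=U(\Sigma^x).\tag{4}$$

If $\Sigma^x$ has only trivial members, take a nontrivial closed member of $\Sigma$ if there is one, and $x\approx x$ otherwise.

If $\Sigma^x$ has a nontrivial member, put it in $E$. By Lemma 3 it has at most one unifier $t$. If $t$ exists and fails to unify some member of $\Sigma$, add such a member, choosing it in $\Sigma^x$ if possible. In all cases (4) holds.

Assume (U0) and (U1), and take $\tau$ from Lemma 4. Let $\Gamma$ be a theory with $\tau(\varphi)\subseteq\theta(\Gamma,\tau)$, and suppose that $\varphi\notin\Gamma$.

- If $\Gamma=\emptyset$, then $\theta(\Gamma,\tau)$ is the identity. So $\varphi\in U(\tau)=U(\Sigma)$, contradicting (U0).
- If $\Gamma\ne\emptyset$, then Lemma 4 gives $\varphi\in U(E^x)=U(\Sigma^x)$, contradicting (U1).

Thus (2) holds, and Lemma 1 gives a $\tau$-algebraic semantics.

Finally, suppose $f$ has arity at least two, and write $s*t=f(s,t,\dots,t)$. List $E$ as $\alpha_1\approx\beta_1$, $\alpha_2\approx\beta_2$, with repetition allowed. The equation
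$$x*(\alpha_1*\alpha_2)\approx x*(\beta_1*\beta_2)$$
belongs to $\Sigma^x$ and has the same unifiers as $\Sigma$. Hence $U(\Sigma^x)=U(\Sigma)$, so (U0) implies (U1). This single equation can also serve as $E$. ∎

Condition (U1) cannot be dropped in general. Take two unary connectives, constants $d,e$, and the rules making $C[d]$ and $C[e]$ interderivable for every $C$. The nontrivial Suszko equations are $C[d]\approx C[e]$ and their converses. So (U0) holds and (U1) fails.

## 4. Proofs of Theorems A(2) and B

**Sufficiency in Theorem A(2).** We verify (2). For (G0), take $\tau=\{x\approx x\}$. For (G1), take $\tau=\{x\approx\Box x\}$, and let $\theta_\Gamma$ collapse $\Gamma$ to a point and identify nothing else.

For (G2), let $\tau$ contain $x\approx t$. If $t$ is not a theorem, add a member of $\Sigma$ that $t$ does not unify; one exists by (U0). Use $\theta_\Gamma=\Omega\Gamma$ for nonempty $\Gamma$, noting that $t\in\Gamma$. Use the identity if $\Gamma=\emptyset$.

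For (G3), take $\tau=\{\Box^kx\approx c\}$. The identity works for $\Gamma=\emptyset$. Otherwise, by unitality, $\Gamma$ is a single element $1$ of $A=Fm/\Omega\Gamma$, and $\Box^k1=c$ in $A$. There are two cases.

*The element $1$ lies on a $\Box$-cycle.* Let $B$ be the closure of $\{c\}\cup\Box^k\Gamma$ under $\Box$. Let $\theta_\Gamma$ agree with $\Omega\Gamma$ on $B$ and identify nothing else. It contains $\tau(\Gamma)$.

If $(\Box^k\varphi,c)\in\theta_\Gamma$, then $\Box^k\varphi\in B$. So $\varphi$ is $\Box^jc$ or $\Box^j\gamma$ for some $j$ and some $\gamma\in\Gamma$, and its image in $A$ lies on the cycle. Since $\Box$ is injective on the cycle, that image is $1$.

*The element $1$ lies on no cycle.* Then no two members of $\Gamma$ are built on the same variable or constant, and none is built on $c$. The sets $\{\Box^jc\}\cup\Box^{k+j}\Gamma$, for $j\ge0$, are therefore disjoint. Take them as the nontrivial classes of $\theta_\Gamma$.

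**Necessity in Theorem A(2).** We adapt an argument from [6, §10]. Let $K$ be a $\tau$-algebraic semantics, and write $\tau(A)$ for the set of solutions of $\tau$ in $A$. We may assume that $\tau$ is a congruence of $Fm(x)$. Condition (U0) holds by Lemma 2.

Suppose $\tau$ has no equation of the form $\Box^kx\approx\Box^nc$. If $\Box$ is present, $\tau(x)$ entails $\tau(\Box x)$, giving (G1). Otherwise $x\vdash y$. In that case (G2) holds if there is a constant, and (G0) holds if there is none.

Now suppose $\tau$ has such an equation, and choose one with $k$ least. If $\Box^jx\approx\Box^lx\in\tau$ with $j<l$, iterating this equation makes $\Box^jx$ congruent to a closed formula. Hence $j\ge k$. So in every nontrivial member of $\tau$, the variable occurs only within $\Box^kx$. Consequently,
$$\tau(A)\ne\emptyset\ \Longrightarrow\ \tau(A)=\{b\in A:\Box^kb=\Box^nc\}.$$

If $a,b,\Box^ma\in\tau(A)$, then $\Box^k\Box^mb=\Box^k\Box^ma=\Box^nc$. So $\vdash$ is unital.

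If $k\le n$, then $x\vdash\Box^{n-k}c$, and unitality gives (G2). If $k>n$, then for all $a\in\tau(A)$ and all $m$,
$$\Box^k\Box^m\Box^{k-n}a=\Box^k\Box^mc.$$
Hence $\Box^{k-n}x\approx c\in\Sigma$, giving (G3). ∎

Note that each of (G0)–(G3) implies unitality.

**Proof of Theorem B.** The upper bounds in (1) were obtained above, and (2) is immediate from Theorem A.

For sharpness, take just three constants $c,d,e$ and the rules $x\rhd c$, $d\rhd e$, $e\rhd d$. Up to symmetry, the nontrivial Suszko equations are $x\approx c$ and $d\approx e$. Thus (G2) holds. The first equation alone would make $c$ a theorem, and the second alone would give $x\vdash y$. So both are needed.

For (3), let $\langle A,F\rangle$ be finite. Take a non-constant connective $f$ and put $g(x)=f(x,\dots,x)$. Some equation $g^m(x)\approx g^n(x)$ with $m<n$ holds in $A$, and it falls under Case 1 of Lemma 4.

Choose a surjective homomorphism $\nu:Fm\to A$ and put $\Gamma=\nu^{-1}F$. Let $\tau$ and $\chi$ be as in that case. The congruence $\theta=\theta(\Gamma,\tau)$ preserves both $\nu$ and $\chi$.

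For a set $Q$ of paths, let $n_Q(t)$ be the parity of the number of $\pi\in Q$ with $t/\pi$ defined and outside $\Gamma$. Write $\rho^{-1}Q=\{\pi:\rho\pi\in Q\}$. For any $t=f'(t_1,\dots,t_l)$,
$$n_Q(t)\equiv[\text{the empty path is in }Q\text{ and }\nu t\notin F]+\sum_i n_{(f',i)^{-1}Q}(t_i)\pmod2.$$
For the regular set $Q=\{hur^k:k\ge1\}$ there are only finitely many sets $\rho^{-1}Q$. Hence agreement on $\nu$ and on all the $n_{\rho^{-1}Q}$ is a congruence $\eta$ of finite index.

The join $\eta\vee\theta$ contains $\tau(\Gamma)$ and preserves $\nu$ and the parity of $\chi$. So $B=Fm/(\eta\vee\theta)$ is finite and maps onto $A$. By the computation in Case 1, $\tau(B)$ is exactly the preimage of $F$. Thus $\langle B,\tau(B)\rangle$ and $\langle A,F\rangle$ define the same logic. ∎

## 5. Proof of Theorem C

A truth-equational logic has a standard algebraic semantics by Lemma 1 and (F1). For the converse, let $\vdash$ be Boolean with $\mathrm{Alg}(\vdash)$ closed under subalgebras, and let $K$ be a standard $\tau$-algebraic semantics.

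A *world* is the preimage of $U$ under a valuation into a defining matrix $\langle A,U\rangle$. The theories are the intersections of worlds, and no world properly contains another.

By (F1) and (F2), each $Fm/\Omega T$ has a Boolean reduct. For any congruence $\theta$ whose quotient has a Boolean reduct, and any theory $T$, modus ponens gives
$$\theta\subseteq\Omega T\iff1/\theta\subseteq T.\tag{5}$$
Hence $\Omega$ is monotone on theories, and $\Omega T=\bigcap\{\Omega w:w\supseteq T\text{ is a world}\}$.

For a world $u$, put $G(u)=\{\varphi:\tau(\varphi)\subseteq\Omega u\}$. This is a union of $\Omega u$-classes, and it contains $u$ by (1). We need two facts about worlds $u,w$.

**(i)** *If $w\subseteq G(u)\ne Fm$, then $\Omega u\subseteq\Omega w$.*

Otherwise (5) gives some $\psi\in1/\Omega u$ with $\psi\notin w$. Every $\varphi$ is then $\Omega u$-congruent to $\varphi\vee\neg\psi$, which lies in $w\subseteq G(u)$. So $G(u)=Fm$.

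**(ii)** *If $\varphi\notin w$, there is a world $u$ with $w\subseteq G(u)$ and $\varphi\notin G(u)$.*

Some valuation $\nu$ into a member of $K$ satisfies $\tau(w)$ but not $\tau(\varphi)$. Its image lies in $\mathrm{Alg}(\vdash)$. By (F1), its kernel is an intersection of congruences $\Omega u$ with $u$ a world. One of these fails to contain $\tau(\varphi)$.

We next show that **if $G(u)\ne Fm$, then $G(u)=u$.** Let $\psi\notin u$. By (ii) there is a world $v$ with $u\subseteq G(v)$ and $\psi\notin G(v)$. By (i), $\Omega v\subseteq\Omega u$. Therefore
$$v\subseteq G(v)\subseteq G(u)\ne Fm.$$
Applying (i) again gives $\Omega u\subseteq\Omega v$. So $G(u)=G(v)$, and $\psi\notin G(u)$.

It follows that the world $u$ in (ii) contains $w$, and so equals $w$. Thus $G(w)=w$ for every world $w$. Taking intersections gives $T=\{\varphi:\tau(\varphi)\subseteq\Omega T\}$ for every theory $T$. So $\vdash$ is truth-equational.

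Now let $\vdash$ be the local consequence of $V$. Then $\mathrm{Alg}(\vdash)=V$, by (F2) and because ultrafilters separate points. Suppose $\vdash$ is truth-equational, and let $T$ be a theory.

The set $T'=1/\Omega T$ is a theory, since $\{1\}$ is an intersection of ultrafilters of $Fm/\Omega T\in V$. By (5), $\Omega T'=\Omega T$, and so $T=T'$. Thus every local theory is a global theory. The converse always holds, so the two consequences coincide. If they coincide, then $V$ is a standard $\{x\approx1\}$-algebraic semantics.

For a normal modal logic $L$, coincidence gives $x\vdash\Box x$ locally, and hence $x\to\Box x\in L$. Conversely, if $x\le\Box x$ holds for each box, every Boolean filter is the $1$-class of a congruence, so the consequences coincide. In that case every subdirectly irreducible algebra has two elements. With one box there are two such algebras, given by $\Box0=0$ and $\Box0=1$. They yield four varieties. ∎

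## 6. Proof of Theorem D

Let $S=\omega^{<\omega}$, and let $R$ be a set of pairs of sequences of equal length. Consider the statement
$$\exists f\in\omega^\omega\ \forall g\in\omega^\omega\ \exists n\quad(f{\restriction}n,\ g{\restriction}n)\notin R.\tag{6}$$
By Kleene's normal form, membership in any $\Sigma^1_2$ set of integers reduces to (6), with $R$ uniformly computable. We construct, effectively in $R$, a logic that has a standard algebraic semantics exactly when (6) holds. The defining equations will encode $f$, and the premises will encode $g$.

### A covering problem

The set $P$ of *points* consists of $c$, the $c_n$ for $n\in\omega$, the $d_t$ for $t\in S$, and $c_{s,t},d_{s,t}$ for each ordered pair of incomparable $s,t\in S$.

The *colours* are the natural numbers, the triples $(s,t,0)$ and $(s,t,1)$, and a private colour $\hat p$ for each point $p$. For $k\in S$ and $p\in P$, define $\kappa(k,p)$ to be a colour or the symbol $\top$, as follows.

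| $p$ | $\kappa(k,p)$ |
|---|---|
| $c_n$ | $\hat p$ if $k$ has length $n$; otherwise $\top$ |
| $d_{s,t}$ | $(s,t,0)$ if $k=s$; $(s,t,1)$ if $k=t$; otherwise $\hat p$ |
| $c_{s,t}$ | $(s,t,1)$ if $k=s$; otherwise $(s,t,0)$ |
| $d_t$ | the length of $t$ if $(k,t)\in R$; otherwise $\hat p$ |
| $c$ | the length of $k$ |

For $I\subseteq S$ and $X\subseteq P$, put $\kappa(I,X)=\{\kappa(k,p):k\in I,\ p\in X\}\setminus\{\top\}$. Call $X$ *coherent* if it contains no $d_t,d_{t'}$ with $t,t'$ incomparable. Call $I$ *good* if $\kappa(I,p)\not\subseteq\kappa(I,X)$ whenever $X$ is coherent and $p\notin X$.

**Lemma 5.** *The good sets are exactly the sets $\{f{\restriction}n:n\in\omega\}$ where $f$ witnesses (6).*

*Proof.* Let $I$ be good. Taking $X=\emptyset$ and $p=c_n$ shows that $I$ has a member of each length. Taking $X=\{d_{s,t}\}$ and $p=c_{s,t}$ shows that $I$ has no incomparable members. So $I$ is the set of initial segments of some $f$. Taking $X=\{d_{g\restriction n}:n\in\omega\}$ and $p=c$ shows that $f$ witnesses (6).

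Conversely, let $I$ come from a witness $f$. If $p$ is $c_n$, $d_t$ or $d_{s,t}$, then $\hat p\in\kappa(I,p)$. If $p=c_{s,t}$, use the colour $(s,t,0)$ when $s\notin I$, and the colour $(s,t,1)$ when $s\in I$ (so that $t\notin I$). In each case the colour belongs to no $\kappa(I,q)$ with $q\ne p$.

Finally, $\kappa(I,c)=\omega$. Suppose $X$ is coherent, omits $c$, and satisfies $\omega\subseteq\kappa(I,X)$. For each $n$ it contains some $d_{t_n}$ with $(f{\restriction}n,t_n)\in R$. The $t_n$ form a branch $g$, contradicting the choice of $f$. ∎

### The logic

The language has unary connectives $\circ$ and $a_k,b_k$ for $k\in S$. Its constants are $1$, the points, and $w^+,w^-$ for each colour $w$. Put $\top^+=\top^-=1$.

Let $V$ be the variety defined by the following identities, where $o$ is any unary connective and $o'$ is any $a_k$ or $b_k$:
$$oo'x\approx1,\quad o1\approx1,\quad ow^\pm\approx1,\quad o'{\circ}x\approx o'x,$$
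$$\circ p\approx p,\quad a_kp\approx\kappa(k,p)^+,\quad b_kp\approx\kappa(k,p)^-.$$

Every formula reduces to one of the following normal forms, with $v$ a variable:

- $\circ^nv$;
- a point;
- a *flat* element, namely $1$, $w^\pm$, $a_kv$ or $b_kv$.

The evident operations on these normal forms satisfy the identities. So they form the free algebra $F$ of $V$. Every unary operation sends flat elements to $1$.

The calculus allows replacement, in every context, along the displayed identities. Its other rules are
$$\rhd1,\qquad x\rhd\circ x,\qquad x,a_kx\rhd b_kx,\qquad x,b_kx\rhd a_kx,$$
$$w^+,w^-\rhd p,\qquad d_t,d_{t'}\rhd p,$$
for all $k$, all colours $w$, all points $p$, and all incomparable $t,t'$.

We identify theories with the subsets of $F$ closed under these other rules. By (F2), $\mathrm{Alg}(\vdash)\subseteq V$. The identities give the following two facts for any theory $T$.

- Two flat elements are $\Omega T$-congruent exactly when both or neither belong to $T$.
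- $(\gamma,\circ\gamma)\in\Omega T$ exactly when all or none of the $\circ^n\gamma$, $n\ge0$, belong to $T$.

**A standard semantics yields a good set.** Let $K$ be a standard $\tau$-algebraic semantics. Since $K\subseteq V$, we may put the equations of $\tau\subseteq\Sigma$ in normal form.

The set $T_0=\{1\}\cup\{\circ^nx:n\ge0\}$ is a theory. It remains one after adding a single point, a single constant $w^\pm$, or a single pair $\{a_kx,b_kx\}$. Moreover, the context $a_k[\ ]$ separates $\circ^nx$ from $1$ in $T_0$. So, up to symmetry, each nontrivial member of $\tau$ is $\circ^nx\approx\circ^mx$ or $a_kx\approx b_kx$.

Let $I$ be the set of indices $k$ that occur. For a point $p$, the set $\tau(p)$ is equivalent in $V$ to
$$\{w^+\approx w^-:w\in\kappa(I,p)\}.$$
If $X$ is coherent and $p\notin X$, then $X\cup\{1\}$ is a theory, so $X\nvdash p$. Therefore $\kappa(I,p)\not\subseteq\kappa(I,X)$, and $I$ is good.

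**A good set yields a standard semantics.** Let $I$ be good, and put
$$\tau=\{x\approx\circ x\}\cup\{a_kx\approx b_kx:k\in I\}.$$
For a theory $\Gamma$, let $\theta_\Gamma$ be the intersection of all $\Omega T$, for $T$ a theory, that contain $\tau(\Gamma)$. By Lemma 1 and (F1), it suffices to find, for each $\varphi\notin\Gamma$, a theory $T$ with $\tau(\Gamma)\subseteq\Omega T$ and $\tau(\varphi)\not\subseteq\Omega T$. We use the two facts above.

*If $\varphi$ is flat,* take $T=\Gamma$. Here $\circ\varphi=1\in\Gamma$, while $\varphi\notin\Gamma$.

*If $\varphi=\circ^nv$,* take $T=F\setminus\{v,\circ v,\dots,\circ^nv\}$. This theory contains $\Gamma$, every flat element, and $\circ\varphi$, but not $\varphi$.

*If $\varphi$ is a point $p$,* the last two rules show that $X=\Gamma\cap P$ is coherent and that $\Gamma$ contains no pair $w^+,w^-$. Choose $w\in\kappa(I,p)\setminus\kappa(I,X)$. Choose $w'\in\{w^+,w^-\}$ so that the other constant is not in $\Gamma$.

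Let $T$ consist of $w'$ and the flat elements of $\Gamma$. This is a theory, and it separates $w^+$ from $w^-$. So $\tau(p)\not\subseteq\Omega T$.

For $\gamma\in\Gamma$, all the $\circ^n\gamma$ lie in $T$ if $\gamma$ is flat, and none do otherwise. For $k\in I$, both or neither of $a_k\gamma,b_k\gamma$ lie in $\Gamma$, and neither equals $w'$, by the choice of $w$. Hence $\tau(\Gamma)\subseteq\Omega T$.

Together with Lemma 5, this proves the hardness statement. For $R=\emptyset$, good sets exist and all are infinite. This proves the last assertion of Theorem D. ∎

## 7. Proof of Theorem E

A locally tabular logic with a non-constant connective $f$ has a Suszko equation $g^m(x)\approx g^n(x)$, where $m<n$ and $g(x)=f(x,\dots,x)$. This equation has no unifier, so (U0) and (U1) hold. The same applies to the logic of a finite set of finite matrices.

Thus in (1) and (2) the answer is always yes unless the language is graph-based. If there are only constants, one computes $\Sigma$ and tests (G0) and (G2) directly in polynomial time. So for these upper bounds, assume that the language is graph-based and contains $\Box$. Then (U0) is automatic, and (G0) implies (G1).

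### Finite matrices

Factor each matrix by its Leibniz congruence, using partition refinement. Now $\alpha\approx\beta\in\Sigma$ exactly when the equation holds at every designated element. The logic is unital exactly when each matrix has at most one designated element. If it is not unital, reject. Condition (G1) is tested directly.

Write $1$ for the designated element, and ignore matrices without one. For each constant $c$, conditions (G2) and (G3) ask for a common solution $n\ge0$, across the matrices, of $\Box^nc=1$ and of $\Box^{n+1}1=c$, respectively.

In one matrix, the solution set is empty, a singleton, or an infinite arithmetic progression. It is found by iterating $\Box$. A singleton can be tested against the other sets. By the Chinese remainder theorem, finitely many infinite progressions meet exactly when their residues agree pairwise modulo the gcds of their periods. All this takes polynomial time.

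### Locally tabular calculi

Let $\mathcal H$ be a finite, locally tabular, graph-based calculus. Let $\ell\geq1$ exceed every exponent of $\Box$ in it, and put $m=\ell(\ell+2)$.

**Lemma 6.** *There is a $p$ with $1\le p\le\ell^2$ such that $\Box^mx\dashv\vdash\Box^{m+p}x$.*

*Proof.* The *window* of $\varphi$ in a set $T$ is $\{i<\ell:\Box^i\varphi\in T\}$. Whether a rule instance is violated in $T$ depends only on the windows of the constants and of the formulas substituted for its variables.

The *line* of $T$ is $X=\{n:\Box^nx\in T\}$. By the previous remark, changing the line of a theory without creating a new window produces another theory.

By local tabularity, for all large $n$ the formula $\Box^nx$ entails both a lower and a higher power of $\Box$ on $x$.

Let $X$ be the line of the theory generated by $\Box^\ell x$. If $X$ had no member below $\ell$, shifting $X$ to the right would create no new window. Then no $\Box^nx$ with $n\ge\ell$ would entail a lower power. Hence
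$$\Box^\ell x\vdash\Box^{\ell-e}x\quad\text{for some }1\le e\le\ell.\tag{7}$$

Now let $X$ be the line of the theory generated by $\Box^mx$, and suppose that it misses $(m,m+\ell]$. Deleting all members above $m$ creates no new window. So we may take $X$ to be the line of a theory with $\max X=m$.

Call $n\ge\ell$ a *break* if $n-e\in X$ and $n\notin X$. By (7), each residue class modulo $e$ has at most one break. So one of the $\ell+1$ intervals $[j\ell,(j+1)\ell)$, for $1\le j\le\ell+1$, has no break. If $q$ is its left endpoint, the windows at $\Box^{q-e}x$ and $\Box^qx$ coincide.

Repeating the block $[q-e,q)$ of the line any number of times therefore creates no new window. This gives theories whose lines have arbitrarily large maxima, a contradiction.

Hence $\Box^mx\vdash\Box^{m+d}x$ for some $1\le d\le\ell$. Together with (7), this proves the lemma for $p=de$. ∎

For $1\le p\le\ell^2$, let $\mathcal H_p$ be $\mathcal H$ with rules making $\Box^mx$ and $\Box^{m+p}x$ interderivable. All these calculi extend $\mathcal H$, and one is equivalent to it. By Lemma 1, $\mathcal H$ has an algebraic semantics exactly when all the $\mathcal H_p$ do.

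In $\mathcal H_p$, all exponents can be reduced below $m+p$. So (G1)–(G3) require polynomially many derivability tests in the variables $x,y$. Each test is done by forward chaining on polynomially many formulas. Applicability of a rule can be checked one variable at a time, since each formula contains at most one variable. The problem is therefore in P.

For P-hardness, take a propositional Horn program with goal $c$. Regard its atoms as constants and its clauses as rules. Add $c\rhd x$, and rules making $\Box x$ and $\Box^2x$ interderivable. This calculus is locally tabular.

If $c$ is derivable, (G0) holds. Otherwise the derivable constants, together with $y$ and all the $\Box^nx$, form a theory omitting $\Box y$. The logic is then not unital, so it has no algebraic semantics.

### Arbitrary calculi

**Upper bound.** Membership in $\Sigma$ and unitality are $\Pi^0_2$. For a finite set $E$ of equations, $U(E)$ is empty, a singleton, or $Fm$, and it can be computed as in Lemma 3. So (U0) and (U1), with $E$ in place of $\Sigma$, are $\Sigma^0_1$.

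The argument for (4) works in every language. Hence each criterion in Theorem A can be written with an existential quantifier over finitely many equations, followed by a $\Pi^0_2$ condition. This is $\Sigma^0_3$.

**Lower bound.** Given an index for a computably enumerable $W\subseteq\omega^2$, it is $\Sigma^0_3$-complete to decide whether some section $W_n=\{m:(n,m)\in W\}$ is infinite. We reduce this problem to ours.

Use numerals $\bar n=s^n0$. Write a register machine accepting $W$ as finitely many Horn rules in the usual way. Its predicate symbols, regarded as connectives, are one for numerals, one for each state, and a binary symbol $H$. Let $D$ be the set of formulas derivable from these rules. It consists of predicate symbols applied to numerals, and $H(\bar n,\bar m)\in D$ exactly when $(n,m)\in W$.

Add unary connectives $a,b$, a ternary connective $J$, and the rules
$$H(x,y)\rhd J(y,ax,bx),\qquad H(x,y)\rhd J(y,bx,ax),$$
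$$J(sz,x,y)\rhd J\bigl(z,f(\vec v,x,\vec w),f(\vec v,y,\vec w)\bigr),\qquad x,\,J(z,x,y)\rhd y.$$
The third rule is included for every connective $f$ and every argument place, with fresh variables $\vec v,\vec w$.

If $(n,m)\in W$, these rules allow $a\bar n$ and $b\bar n$ to be interchanged at any depth at most $m$. So if $W_n$ is infinite, $a\bar n\approx b\bar n$ is a Suszko equation without a unifier. Theorem A gives an algebraic semantics.

Suppose instead that each $W_n$ is bounded by some $\mu(n)$. Write $\varphi\sim\psi$ if the two formulas coincide after renaming $b$ to $a$. Let $D'$ consist of the formulas $J(\bar m,\varphi,\psi)$ such that $\varphi\sim\psi$ and $\varphi$ has a subformula $a\bar n$ or $b\bar n$ at some depth $d$ with $d+m\le\mu(n)$. This set is closed under $\sim$.

Given distinct $\alpha,\beta\in Fm(x)$, choose $M\ge1$ exceeding $\mu(n)$ whenever $a\bar n$ or $b\bar n$ occurs in $\alpha$. We claim that
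$$T=D\cup D'\cup\{x,\ s^M\alpha\}$$
is a theory.

The machine rules apply only within $D$. The first three new rules produce members of $D'$. For the last rule, let $\varphi\in T$ and $J(\bar m,\varphi,\psi)\in D'$. Then $\varphi$ has some $a\bar n$ or $b\bar n$ at depth at most $\mu(n)$. This excludes $\varphi\in D\cup\{x,s^M\alpha\}$. So $\varphi\in D'$, and hence $\psi\in D'$. This proves the claim.

The theory $T$ contains $x$ and $s^M\alpha$, but not $s^M\beta$. Thus $\alpha\approx\beta\notin\Sigma$, and $\Sigma$ contains only trivial equations. A variable $y\ne x$ therefore unifies $\Sigma$. It is not a theorem, since $y\notin T$. So (U0) fails, and there is no algebraic semantics. ∎

Theorems D and E(3) make precise how far apart the two notions of equational completeness are, a contrast noted informally in [6, 7].
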